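# Compact stars without a maximum mass in the Einstein dark energy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the Einstein dark energy model, with a vanishing or quadratic vector potential, have given maximum stellar masses of up to $2.92M_\odot$. We prove that with a quartic potential the model has no maximum mass and no Buchdahl limit. For fixed couplings, and for any equation of state in a broad class, there are regular, static, asymptotically flat stars with any prescribed compactness $2M/R\in(0,1)$ and arbitrarily large mass. They consist of a vector core of negative mass and a fluid envelope, with no singularity, horizon or surface layer. If the vector mass may vary and the fluid obeys the dominant energy condition, almost every pair $(M,R)$ with $0<2M<R$ is realized exactly. For quadratic potentials, by contrast, regular asymptotically flat stars carry no vector field. The results concern equilibrium only: the cores necessarily violate the null energy condition, and we do not claim that they are stable.

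## I. Introduction

General relativity limits both the mass and the compactness of a static star. Causality leads to a mass limit of about $3.2M_\odot$ for neutron stars [1], and a fluid sphere whose density does not increase outward obeys $2M/R\le 8/9$ [2]. The $2.6M_\odot$ component of GW190814 [3] has renewed interest in how far these limits can move in other theories.

The Einstein dark energy model [4] adds to the gravitational action the trace of the matter energy-momentum tensor and a real vector field with an arbitrary potential $V(\Lambda^2)$. Haghani and Harko [5] integrated its stellar equations for five equations of state, with $V=0$ and with $V$ quadratic in the field. They found maximum masses of up to $2.92M_\odot$ and left other potentials open.

Negative mass at the center is a known way around the classical limits. The Tolman–Oppenheimer–Volkoff (TOV) equations, integrated inward, generically end at a negative-mass singularity [6–8]. The closest work to ours is that of Laguna [9], who constructed polytropic shells around such a singularity, beyond both the maximum mass and the Buchdahl limit. Regular models of any compactness below the black hole value exist if a negative core density is prescribed by hand [10, 11]. Negative-mass balls of phantom scalar fields [12] and neutron stars with ghost scalar cores [13] have been found numerically. Quartic vector stars have also been computed for a complex, time-dependent field [14].

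Our goal is to show that one fixed quartic action supplies regular cores for stars of every compactness and unbounded mass. To our knowledge this has not been shown before, numerically or analytically. The main difficulty is that the cores are strongly self-gravitating, so they cannot be obtained by perturbing flat-space solitons. We shoot from the center and count zeros, as is done for semilinear and Einstein–Yang–Mills equations [15, 16], and we control the strong-field region by exact identities.

Section II presents the structure equations and our assumptions. Section III treats the quadratic potential, and then states and proves the results for the quartic one. Section IV discusses them.

## II. Static stars in the Einstein dark energy model

The action is [4, 5]

$$S=\int d^4x\sqrt{-g}\left[\frac{1-\beta_1}{2\kappa^2}R+\frac{\beta_2}{2}T-\frac14C_{\mu\nu}C^{\mu\nu}+V(\Lambda^2)+\mathcal L_m\right],$$

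where $C_{\mu\nu}=\nabla_\mu\Lambda_\nu-\nabla_\nu\Lambda_\mu$. We assume $\beta_1<1$, choose units with $\kappa^2/(1-\beta_1)=1$, and measure masses as lengths. The field equations of the model are then

$$G_{\mu\nu}=C_{\mu\alpha}C_\nu{}^{\alpha}-\tfrac14g_{\mu\nu}C^2+Vg_{\mu\nu}-2V_{\Lambda^2}\Lambda_\mu\Lambda_\nu+T^{e}_{\mu\nu},\qquad \nabla_\nu C^{\mu\nu}=2V_{\Lambda^2}\Lambda^\mu, \tag{1}$$

with $T^e_{\mu\nu}=(1+\beta_2)T_{\mu\nu}-\beta_2(\mathcal L_m-T/2)g_{\mu\nu}$. The trace term only redefines the matter sector, as is familiar from $f(R,T)$ gravity [17]. For $\mathcal L_m=-\rho$, the tensor $T^e_{\mu\nu}$ describes a perfect fluid with

$$\rho_e=\rho+\tfrac12\beta_2(\rho-3p),\qquad p_e=p+\tfrac12\beta_2(\rho+5p). \tag{2}$$

### A. Structure equations for spherically symmetric objects

Let $x$ be the proper radial distance, and let a prime denote $d/dx$. We take

$$ds^2=-N^2dt^2+dx^2+r^2d\Omega^2,\qquad \Lambda_\mu dx^\mu=-Nh\,dt,$$

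and define

$$a=\frac{N'}N,\quad b=\frac{r'}r,\quad k=\frac1r,\quad W=Nr^2,\quad\theta=\frac{W'}W=a+2b,\quad 2m=r(1-r'^2).$$

Put $P(h)=V(-h^2)$ and $E=(Nh)'/N$. The total density and pressures are

$$\rho_t=\rho_e+\tfrac12E^2+hP_h-P,\qquad p_r=p_e+P-\tfrac12E^2,\qquad p_\perp=p_e+P+\tfrac12E^2 .$$

Equations (1) reduce to $p_e'=-(\rho_e+p_e)a$ and

$$h'=E-ah,\qquad E'=P_h-2bE, \tag{3}$$

$$(Wa)'=\tfrac12W(\rho_t+p_r+2p_\perp),\qquad \Big(\frac{r'}N\Big)'=-\frac r{2N}(\rho_t+p_r), \tag{4}$$

$$b(2a+b)=k^2+p_r. \tag{5}$$

These are derived directly from (1), and some signs differ from the radial equations printed in [5]. They imply

$$(Wb)'=W\big[k^2+\tfrac12(p_r-\rho_t)\big],\qquad 2rr''=1-r'^2-r^2\rho_t,\qquad 2m'=r^2r'\rho_t, \tag{6}$$

$$(WhE)'=W(E^2+hP_h). \tag{7}$$

At a regular center $r=E=N'=0$, $r'=N=1$ and $h=h_0$. The integral form of (3) and (4) is a contraction on a short interval, uniformly for bounded $h_0$. The local solution is therefore unique and continuous in $h_0$. It satisfies (5), because $r^2$ times the difference of the two sides is constant.

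By a *star* we mean a solution on $0\le x<\infty$ with these properties:

- The center is regular, $N$ and $r$ are positive for $x>0$, and $N,r,h$ are $C^1$.
- The fluid occupies a bounded region, with $p_e=0$ on its boundary.
- At infinity $h\to0$, $r'\to1$, $m\to M$, $N\to N_\infty>0$ and $N'=O(r^{-2})$.

From now on $R$ denotes the areal radius of the outer fluid surface.

### B. Conditions on the equation of state

We call the matter *admissible* if $\rho_e(p_e)$ is positive, nondecreasing and locally Lipschitz for $p_e>0$, and the enthalpy

$$\eta(p_e)=\int_0^{p_e}\frac{d\tilde p}{\rho_e(\tilde p)+\tilde p}$$

is finite. In the fluid $\eta'=-a$. Near a surface with $a\neq0$ one can use $\eta$ as the independent variable. Solutions therefore depend on their data in a locally Lipschitz way across such a surface.

For $\beta_2=0$ the class contains constant density matter, self-bound MIT and CFL quark matter, Bose–Einstein condensate matter, and monotone Lipschitz interpolations of SLy with a polytropic crust. For the MIT law $p=(\rho-4B)/3$ and general $\beta_2$, Eq. (2) gives

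$$p_e=\frac{1+4\beta_2}{3}\left[\rho_e-\frac{4(1+\beta_2)(1+2\beta_2)}{1+4\beta_2}B\right].$$

This is admissible for all $\beta_2>-1/4$, provided the bag law is used down to $p_e=0$.

## III. Stellar structures with quadratic and quartic potentials

### A. The case $V=\lambda+\gamma\Lambda^2$

The first part of the following proposition is Bekenstein's argument [18].

**Proposition.** *For any potential, a star with $h\not\equiv0$ has $hP_h<0$ somewhere, so its vector field violates the null energy condition. For $V=\lambda+\gamma\Lambda^2$, with either sign of $\gamma$, every star has $\lambda=0$ and $h\equiv0$.*

*Proof.* If $hP_h\ge0$ everywhere, (7) gives $hE\ge0$. Then $(N^2h^2)'=2N^2hE\ge0$, and $h\to0$ forces $h\equiv0$. This proves the first claim. It also covers $\gamma\le0$, where (5) then gives $\lambda=0$.

For $\gamma>0$ put $H=E^2/2+\gamma h^2$. By (5), $H=\lambda+O(r^{-3})$. Since $h\to0$ and $h'=E-ah$, we must have $\lambda=0$. By (3), the function $\hat H=H+hE/r$ obeys $\hat H'=[-2/r+O(r^{-2})]\hat H$ at large $r$. Unless $h\equiv0$, the product $r^2\hat H$ has a positive limit. This contradicts $H=O(r^{-3})$. ∎

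For $V=0$, dropping the condition $h\to0$ only adds the pure gauge field $h\propto1/N$. The stars of these potentials are thus TOV solutions for the fluid (2), and for admissible matter they obey the Buchdahl limit.

### B. The case of a quartic potential

In the rest of the paper

$$V=-\frac{\mu^2}{2}\Lambda^2-\frac{\mu^2}{4\varepsilon^2}(\Lambda^2)^2,\qquad \mu>0,\quad 0<\varepsilon\le\frac1{10}. \tag{8}$$

Here $\mu$ is the vector mass, and $\varepsilon$ is the field amplitude, in reduced Planck units, at which the self-interaction matters.

**Theorem 1.** *Fix $\beta_1,\beta_2,\mu,\varepsilon$ and an admissible equation of state. For every $u\in(0,1)$ and every $M_0>0$ there is a star with $2M/R=u$ and $M>M_0$.*

**Theorem 2.** *Fix $\beta_1,\beta_2,\varepsilon$ and an admissible equation of state with $p_e\le\rho_e$. There is an open subset $\mathcal H$ of $\{0<2M<R\}$, with complement of measure zero, that has the following property. For each $(M,R)\in\mathcal H$ there are arbitrarily large values of $\mu$ for which the model has a star with exactly this mass and radius.*

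In both theorems the fluid forms an envelope around a core that contains only the vector field.

### C. The vector core

In this subsection and the next there is no fluid, and lengths are measured in units of $1/\mu$. Then $P=h^2/2-h^4/(4\varepsilon^2)$, which is positive exactly for $0<|h|<\sqrt2\,\varepsilon$. Moreover,

$$hP_h\ge\tfrac34h^2,\qquad P\ge\tfrac7{16}h^2,\qquad 0\le\rho_t\le E^2+hP_h\qquad\text{for }|h|\le\varepsilon/2. \tag{9}$$

We can regard (3) as a homogeneous linear system for $(h,E)$, so the zeros of $h$ are simple. The letters $c,C$ denote positive constants independent of $h_0$.

Define

$$w=1-\tfrac12h^2,\qquad\alpha=a-\tfrac12hE,\qquad\sigma=b-a+hE,$$

$$\Theta=3\alpha+2\sigma=\theta+\tfrac12hE,\qquad K=(\alpha+\sigma)(3\alpha+\sigma)-k^2 .$$

The product $N^2w$ is the electrostatic Ernst potential [19]. Equations (3)–(7), with $a+b=2\alpha+\sigma$, give

$$(W\alpha)'=WP,\qquad (W\sigma)'=N,\qquad (N^2w)'=2N^2\alpha,\qquad (W^2K)'=2W^2P\Theta, \tag{10}$$

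$$h'=wE-\alpha h,\qquad K=P+\alpha hE-\tfrac12wE^2,\qquad h'^2=\alpha^2h^2+2w(P-K), \tag{11}$$

$$3(K+k^2)=\Theta^2-\sigma^2,\qquad 4(K+k^2)=(\Theta-\alpha)(\Theta+3\alpha), \tag{12}$$

$$\theta'=-\theta^2-\tfrac12E^2+2k^2+h^2-\frac{h^4}{4\varepsilon^2}=k^2+\tfrac12h^2-(a+b)^2-2b^2 . \tag{13}$$

The middle relation in (11) is the constraint (5). The last one shows that

$$K\le q\alpha^2\quad\text{wherever }P=0,\qquad q=\frac{\varepsilon^2}{1-\varepsilon^2}\le\frac1{99}. \tag{14}$$

We shoot with $h_0>\sqrt2\,\varepsilon$, so that $\alpha<0$ near the center. We say that the solution is *captured* at the first positive zero of $\alpha$, if there is one, and we do not follow it further.

**Lemma 1.** *Up to and including capture, $\sigma>k$. At capture, $\alpha'=P>0$. Before capture, $\sigma>|\alpha|/2$ wherever $P>0$.*

*Proof.* The function $Y=W(\sigma-k)$ vanishes at the center and obeys $Y'+kY=-2Nr\alpha>0$. Hence $Y>0$.

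At capture $P=\alpha'\ge0$, so $w>0$. Then (11) gives $P=\sigma^2-k^2+wE^2/2>0$.

Finally, suppose that $P>0$ and $\alpha+2\sigma\le0$ at some point. Go back to the preceding zero of $P$, which exists because $P(h_0)<0$. Since $[W(\alpha+2\sigma)]'=WP+2N$, we still have $\alpha+2\sigma\le0$ there. Hence $K>3\alpha^2+4\alpha\sigma\ge\alpha^2$, contrary to (14). ∎

Let $n(h_0)$ be the number of zeros of $h$ before capture. By Lemma 1, the captured values of $h_0$ form an open set on which $n$ is locally constant.

**Lemma 2.** *There is a $\delta>0$ with the following property. A solution that enters the set*

$$\mathcal T=\{\Theta>0,\ |h|<\varepsilon/4,\ |E|<1,\ -\delta<\alpha<0\}$$

*before capture continues with $|h|<\varepsilon/2$, either until capture or forever.*

*Proof.* Take $\delta\le1$, and consider the solution while $|h|\le\varepsilon/2$ and $\alpha<0$. By (10), $W\Theta$ and $W^2K$ are nondecreasing. Also

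$$\big(\ln(W/\sqrt w)\big)'=\Theta-\frac{\alpha h^2}{2w}>0,\qquad\text{so}\qquad(\sqrt w\,\alpha)'\ge\sqrt w\,P .$$

Thus $K\ge-C$ and $|\alpha|\le2\delta$, and (11) gives $|h'|\le C$. A passage of $|h|$ from $\varepsilon/4$ to $\varepsilon/2$ would therefore raise $\sqrt w\,\alpha$ by at least some $c>0$ independent of $\delta$. For $\delta<c$, capture occurs first.

No blow-up can intervene. The functions $h,E,a$ are bounded and $W$ is bounded below. Hence $k$, $\sigma=W^{-1}\int_0^xN$ and $b$ are bounded on finite intervals. ∎

Call $h_0$ *good* if its solution is captured or enters $\mathcal T$. This is an open condition. Good solutions have $n<\infty$, since by (7) and (9) at most one zero follows the entry into $\mathcal T$.

Put $U=wP$. Equations (3) and (4) give $3h''(0)=U_h(h_0)$ and

$$h''=U_h+wa^2h\qquad\text{where }h'=0,\ x>0. \tag{15}$$

For $h_0=\sqrt2\,\varepsilon$ we have $h''(0)<0$, so $P$ and $\alpha$ are positive for small $x>0$. By continuity, all slightly larger $h_0$ are captured. Let $h_*$ be the first value above $\sqrt2\,\varepsilon$ that is not good. The next lemma shows that it exists.

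Fix $x_0>0$ so that all solutions with $\sqrt2\,\varepsilon\le h_0\le\sqrt{3/2}$ exist and have $h>\varepsilon$ on $[0,x_0]$.

**Lemma 3.** *We have $h_*\le\sqrt{3/2}$, and the solution with $h_0=h_*$ is global. For $\sqrt2\,\varepsilon<h_0\le h_*$ and $x\ge x_0$ before capture,*

$$h^2\le\tfrac32,\qquad |E|+|a|+|b|\le C,\qquad k^2\le C/x. \tag{16}$$

*Proof.* Let $h_0$ be good. The function $N^2w$ decreases, and it is positive at capture or on entry into $\mathcal T$. Hence $h^2<2$ throughout. With $z=h^2$,

$$\frac{dU}{dz}=\frac{1-z}2+\frac{z(3z-4)}{8\varepsilon^2}>0\qquad\text{for }\tfrac32\le z\le2 .$$

By (15) and its counterpart at the center, $h^2$ has no maximum in this range. Thus $h^2<3/2$ and $w>1/4$. It follows that $W\sigma=\int_0^xN\ge xN\sqrt w\ge xN/2$, that is,

$$k^2\le2\sigma/x. \tag{17}$$

The constraint can be written as $(\sigma-hE)^2=\theta^2+\frac32E^2-3P-3k^2$. Hence $\sigma\le C(1+|\theta|+|E|)$. For $x\ge x_0$, Eqs. (13) and (17) now give

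$$\theta'\le-\tfrac12\theta^2-\tfrac14E^2+C. \tag{18}$$

So $\theta$ is bounded above. If $\theta$ became sufficiently negative, it would keep decreasing and diverge at finite $x$, unless capture came first. But a good solution that is never captured is global. At capture, $wE^2\le2P$ and $\theta=2\sigma-hE/2\ge-C$. Hence $|\theta|\le C$.

Equation (18) then bounds $\int E^2$ on intervals of length at most one. Since $3b=\theta+\sigma-hE$, we have $|b|\le C(1+|E|)$ and $|E'|\le C(1+E^2)$. This bounds $E$, and then $a$, $b$ and $\sigma$, which proves (16).

The solution at $h_*$ is never captured. It inherits (16) by continuous dependence, and is therefore global. ∎

**Lemma 4.** *Let $\sqrt2\,\varepsilon<h_0\le h_*$. Consider an interval before capture, of length at least one, that starts at a point $x_s$ with $|h(x_s)|=\varepsilon/2$. Suppose that $|h|\le\varepsilon/2$ and $hE\le0$ on it. Put $\tau=x-x_s$. Then, for a constant $\tau_0$ independent of $h_0$,*

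$$h^2+E^2\le Ce^{-\tau},\qquad\sigma\ge\frac c{1+\tau},\qquad\text{and}\qquad\Theta\ge\frac\sigma2,\quad b\ge\frac\sigma3\quad\text{for }\tau\ge\tau_0. \tag{19}$$

*If the interval is infinite, the hypothesis $hE\le0$ is automatic, and the solution enters $\mathcal T$.*

*Proof.* By (10) and (16), $-(W\alpha)(x_s)\ge\int_{x_s}^{x_s+1}WP\ge cW(x_s)$. Lemma 1 gives $\sigma(x_s)\ge c$. Since $W\sigma$ increases and $\sigma\le C$,

$$W\ge cW(x_s). \tag{20}$$

The function $I=-WhE\ge0$ obeys $I'\le-W(E^2+\frac34h^2)\le-I$. With (20), this gives $\int_{x-1}^x(h^2+E^2)\le Ce^{-\tau}$ for $\tau\ge1$. The pointwise bound follows because (3) has bounded coefficients. In particular $|K|\le Ce^{-\tau}$.

By (12) and $k<\sigma$, we have $\theta\le2\sigma+Ce^{-\tau/2}$. Since $\sigma'=k^2-\theta\sigma$,

$$(1/\sigma)'\le2+Ce^{-\tau/2}/\sigma .$$

Gronwall's inequality gives the lower bound on $\sigma$.

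It now follows from (12) that $|\Theta|\ge\sigma/2$ beyond a fixed value of $\tau$. If $\Theta$ is negative there, then $W\le CW(x_s)(1+\tau)^{-c}$. This contradicts (20) once $\tau$ reaches a fixed $\tau_0$. For $\tau\ge\tau_0$ we then also have $3b=\Theta+\sigma-\frac32hE\ge\sigma$.

On an infinite interval, $W\alpha<0$ implies $\int^\infty Wh^2<\infty$. If $hE>0$ at one point, then $WhE$ has a positive lower bound from there on. The identity $(Wh^2)'=2WhE+(\theta-2a)Wh^2$ would then keep $Wh^2$ away from zero, which is impossible.

Finally, on an infinite interval (19) gives $W\to\infty$, while $W\alpha$ is bounded. So $\alpha\to0$, and the solution enters $\mathcal T$. ∎

**Lemma 5.** *The solution with $h_0=h_*$ has infinitely many zeros. Consequently $n(h_0)\to\infty$ as $h_0\uparrow h_*$.*

*Proof.* Suppose not. After changing the sign of the field if necessary, $h>0$ for large $x$.

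*Step 1: $h<6\varepsilon/5$ at arbitrarily large $x$.* Let $\langle\cdot\rangle$ denote limits of averages over $[x_0,L]$ along a common sequence $L\to\infty$. Derivatives of bounded functions have zero average, and $k\to0$. The first form of (13) gives $\langle E^2\rangle\le2\varepsilon^2$ and $\langle h^4\rangle\le4\varepsilon^2\langle h^2\rangle$. Hence $\langle h^2\rangle\le4\varepsilon^2$. The second form then gives $\langle b^2\rangle\le\varepsilon^2$. By (3),

$$|\langle P_h\rangle|=2|\langle bE\rangle|\le2\sqrt2\,\varepsilon^2<\varepsilon/2 .$$

But $P_h<-\varepsilon/2$ for $h\ge6\varepsilon/5$, which proves the step.

*Step 2: $h<\sqrt2\,\varepsilon$ for all large $x$.* The bounded function $\theta$ obeys $\theta'\le-\theta^2+\varepsilon^2+o(1)$. So $|\theta|\le0.11$ for large $x$.

Suppose the step fails. Then there are arbitrarily distant intervals with $h=\sqrt2\,\varepsilon$ at both ends, $0<h<\sqrt2\,\varepsilon$ inside, and a minimum $h(x_1)<6\varepsilon/5$. By (11), $K\ge P>0$ at $x_1$, so $\Theta(x_1)\ne0$.

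Equations (10)–(14) are invariant under $x\to-x$, which reverses the signs of $a,b,E,\alpha,\sigma,\Theta$. The following argument does not use the sign of $\alpha$, so we may assume $\Theta(x_1)>0$. Let $x_2>x_1$ be the end of the interval.

On $[x_1,x_2]$ both $W\Theta$ and $W^2K$ increase. Hence $K>0$, and (12) gives $|\alpha|<\Theta$. Then

$$[W^2(K-q\alpha^2)]'=2W^2P(\Theta-q\alpha)\ge0 .$$

Applying (14) at $x_2$, we obtain $0<K\le q\alpha^2$ on all of $[x_1,x_2]$.

From (11), $|h'|\le h(1+|\alpha|)$, and so $|hE|/2\le q(1+2|\alpha|)$. Thus $|\alpha|<\Theta\le0.11+(1+2|\alpha|)/99$, which gives $|\alpha|<1/8$. It follows that

$$P(h(x_1))\le q/64<\varepsilon^2/5,\qquad h'^2\le\varepsilon^2/32+\varepsilon^2/2<(4\varepsilon/5)^2 .$$

Now $P\ge\varepsilon^2/5$ for $4\varepsilon/5\le h\le6\varepsilon/5$. So $h$ must cross this whole range, and $\int_{x_1}^{x_2}P\,dx\ge\varepsilon^2/10$. On the other hand,

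$$\Big(\frac K{\alpha^2}\Big)'=\frac{2P}{\alpha^2}\Big(\Theta-\frac K\alpha\Big)\ge\frac{2(1-q)P}{|\alpha|}\ge15P .$$

Integration gives $q\ge3\varepsilon^2/2$, which is false.

*Step 3.* We now have $P>0$ for large $x$, and $W\alpha<0$ gives $\int^\infty WP<\infty$. Also $W=\sigma^{-1}\int_0^xN$ is bounded below. Since $P(h(x))$ is Lipschitz in $x$, it tends to zero. By Step 1, $h\to0$. Lemma 4 then shows that $h_*$ is good, a contradiction.

The last assertion holds because simple zeros persist under small changes of $h_0$. ∎

### D. The edge of the core

Let $y$ range over a compact interval in $(1,\infty)$. Constants may now depend on this interval. A *matching point* for $(h_0,y)$ is a point $x_m$ before capture where

$$r'=y,\qquad r>r_0,\qquad |h|+|E|<r^{-3},$$

with $r_0$ a large constant. At such a point (5) gives, up to errors $O(r^{-5})$,

$$a=\alpha=-\frac{y^2-1}{2yr},\qquad\Theta=\frac{3y^2+1}{2yr},\qquad\sigma=\frac{3y^2-1}{2yr}. \tag{21}$$

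For large $r_0$ the solution therefore lies in $\mathcal T$. From there on $\rho_t\ge0$, so (6) gives $r''<0$ whenever $r'=y$. The matching point is thus unique. It exists on an open set of pairs $(h_0,y)$ and depends continuously on them.

Restrict $h_0$ to a short open interval $J$ with right endpoint $h_*$. Let $F$ be the set of pairs that have a matching point with $hE\le0$. Write $\mathcal R=r(x_m)$.

**Lemma 6.** *As $J$ shrinks, $\inf\mathcal R\to\infty$. For short $J$, the set $F$ is relatively closed and contains every pair whose solution is never captured.*

*Proof.* By (7), $|h|$ exceeds $\varepsilon$ between consecutive zeros. By Lemma 5 we can therefore choose $L$ arbitrarily large, and then $J$, so that all solutions in $J$ are uncaptured at $L$ and have $|h(L)|>\varepsilon/2$. Lemma 2 gives $x_m>L$, and (16) gives $\mathcal R^2\ge cL$.

Take a pair in $F$. Let $x_s$ be the last point before $x_m$ with $|h|=\varepsilon/2$. By (7), $hE\le0$ on $[x_s,x_m]$. This interval has length at least one for large $\mathcal R$, because (3) has bounded coefficients. Comparing (19) with (21) gives $1+x_m-x_s\ge c\mathcal R$. Hence

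$$|h|+|E|\le Ce^{-c\mathcal R}<\tfrac12\mathcal R^{-3}\qquad\text{at }x_m. \tag{22}$$

Next suppose that a solution in $J$ is never captured. It is good, so Lemma 4 applies on a half-line with $x_s>L$. At $\tau=\tau_0$ we have $r'=b/k\ge c\sqrt L>y$. Afterwards $r\to\infty$ and $m$ is nondecreasing, so $\limsup r'\le1$. Thus $r'=y$ at some later point. There $r=y/b\le C(1+\tau)$, so (22) holds and the pair belongs to $F$.

Finally, take a convergent sequence in $F$. If the points $x_m$ have a bounded subsequence, its limit is a matching point with $hE\le0$, by (21), (22) and $\mathcal R^2\ge cL$. Otherwise Lemma 1 shows that the limiting solution is never captured. In both cases the limit lies in $F$. ∎

### E. The fluid envelope

We first identify the set in Theorem 2. Given $0<2M<R$, integrate the equations inward with $h\equiv0$, starting from $p_e=0$, $N=1$ and $r'=\sqrt{1-2M/R}$. Let $\mathcal H$ be the set of pairs for which $p_e$ returns to zero at a radius $R_i>0$, with $r'=y>1$. These are the shells studied in [9].

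Both surfaces of such a shell have $a\neq0$. Hence $\mathcal H$ is open, and the map $(M,R)\mapsto(y,R_i)$ is a homeomorphism onto an open set. The next lemma is a version, for matter with a surface, of the genericity found in [7, 8].

**Lemma 7.** *If $p_e\le\rho_e$, the complement of $\mathcal H$ has measure zero.*

*Proof.* By (5), $b>0$ throughout. Put $s=a+b$, so that $s^2=a^2+k^2+p_e$. By (4) and (6), $Wa$ and $Ws$ decrease inward.

Suppose $a<0$ somewhere. Further in, $Wa\le-c$ and $\rho_e$ is bounded, so $1<r'^2\le C/r$. Hence $dN/dr\le-cr^{-3/2}$, and $N$ returns to one at a positive radius. The pair then lies in $\mathcal H$.

A solution outside $\mathcal H$ therefore has $a\ge0$ and $N\le1$. It extends to $r=0$. To see this, note that $dp_e/d\eta\ge2p_e$ gives $p_e\ge c/N^2$ away from the surface. If $r$ stayed away from zero, (4) would give $\int dx/N<\infty$ with $N'$ bounded. The interval would then be finite and $N$ would be bounded below. So $s$, $a$, $b$ and $p_e$ would be bounded, and the solution could be continued.

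Such a solution also has $v=r'\le1$. Otherwise $m<0$ somewhere, $v$ increases further inward, and (4)–(6) give

$$\frac{d(a/b)}{d\ln r}\ge\frac{2p_eb-ak^2}{b^3}\ge2(1-v^{-2})\ge c .$$

This would make $a$ negative at small $r$.

With $r$ as the independent variable, the equations are

$$\frac{dv}{dr}=\frac{1-v^2-r^2\rho_e}{2rv},\qquad\frac{dN}{dr}=\frac{N(1-v^2+r^2p_e)}{2rv^2}.$$

Since $N\,dp_e/dN=-(\rho_e+p_e)$, this vector field has divergence $-1/r$. So the measure $r\,dv\,dN$ is conserved. The exceptional solutions stay in the unit square, whose measure tends to zero with $r$. They therefore form a null set at each radius. The map back to $(M,R)$ is locally Lipschitz, and countably many radii suffice to cover all of them. ∎

We now attach the fluid to the core. Beyond a matching point we set $\eta=\ln[N(x_m)/N]$, which initially increases because $a<0$. We solve the full coupled equations, and continue without fluid once $\eta$ returns to zero. There are two settings, each with a parameter $\zeta$ in a compact box $D$.

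- **(I)** The mass $\mu$ is fixed, $\zeta=y$, and $\Phi(M,R)=(1-2M/R)^{-1/2}$.
- **(II)** The parameter $\zeta=(y,R_i)$ ranges over inner data of shells in $\mathcal H$, and $\Phi(M,R)$ denotes these inner data. We choose $\mu=\mathcal R/R_i$, so that the inner surface has physical radius $R_i$.

**Lemma 8.** *Let $J$ be short and $(h_0,y)\in F$. Beyond $x_m$, the solution exists and has $|h|<\varepsilon/4$ as long as $hE\le0$. If $hE\le0$ forever, the solution is a star, and $\Phi(M,R)=\zeta+o(1)$ uniformly as $J$ shrinks.*

*Proof.* Rescale so that $r=N=1$ at $x_m$. The vector mass becomes $\mathcal R$, and initially $\mathcal R|h|+|E|<\mathcal R^{-2}$. While $hE\le0$ and $|h|\le\varepsilon/2$, the functions $N|h|$, $r^2|E|$, $r'/N$ and $I=-WhE$ are nonincreasing. Hence $h$ and all vector stresses are $o(1)$ wherever $N$ and $r$ have fixed positive lower bounds.

*The envelope in setting (II).* The metric equations are $o(1)$ perturbations of those of a compact family of shells. By continuous dependence, the outer surface is reached with data within $o(1)$ of the shell's.

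*The envelope in setting (I).* With $s=a+b$ we have

$$(Ws)'=W(k^2+2p_e+2P),\qquad s^2=a^2+k^2+p_e+o(1). \tag{23}$$

Initially $s=s_0+o(1)$ and $a=-a_0+o(1)$, where $s_0=(y+y^{-1})/2$ and $a_0=(y-y^{-1})/2$. While $|s|\le2s_0$ and $N,r\in[1/2,2]$, Eq. (23) bounds $a$ and $p_e$, and hence $s'$, $N'$ and $r'$. So there is an interval of fixed length on which, inside the fluid, these bounds hold, $W\in[0.9,1.1]$, and $a^2+p_e\ge3a_0^2/4$.

In physical units the pressure is $O(\mathcal R^{-2})$, so $\eta\le\bar\eta=o(1)$. Monotonicity of $\rho_e$ gives $\rho_e+p_e\ge p_e/\bar\eta$. The function $Wa$ increases, and it divides the fluid into at most three consecutive parts.

- In the two parts with $|Wa|>a_0/2$, the equation $\eta'=-a$ limits the length to $O(\bar\eta)$.
- In the middle part $p_e\ge c$, so $(Wa)'\ge c/\bar\eta$. Its length is again $O(\bar\eta)$.

The envelope therefore has thickness $o(1)$. At its outer surface $a>0$ and $p_e=0$, so (23) gives $a=a_0+o(1)$. Hence $r'=s_0-a_0+o(1)=1/y+o(1)$.

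*The exterior, in both settings.* By (6), (7) and (9),

$$0\le2m'\le yW\rho_t\le-yI' .$$

So $m$ changes by only $o(1)$. Consequently $r'$ and $N\ge r'/y$ stay bounded below. The smallness estimates persist, (5) bounds $a$, and the solution continues while $hE\le0$.

If $hE\le0$ forever, then $I'\le-\mathcal RI$. Thus $h$, $E$ and $M-m$ decay exponentially. By (4), $|(\ln(r'/N))'|\le-CI'$, so $N$ has a positive finite limit. Finally, (5) gives $N'=O(r^{-2})$. ∎

### F. Proof of Theorems 1 and 2

For Theorem 1 use setting (I), with $\zeta_0=(1-u)^{-1/2}$. For Theorem 2 use setting (II), with $\zeta_0$ the inner data of the prescribed pair in $\mathcal H$. Take $D$ to be a small box centered at $\zeta_0$.

Let $Z\subset J\times D$ be the set of parameters with $(h_0,y)\in F$ and $hE\le0$ for all $x\ge x_m$. By Lemma 8, each point of $Z$ gives a star. Outside $Z$ we define an integer $\nu$.

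- If $(h_0,y)\notin F$, put $\nu=n(h_0)$.
- If $(h_0,y)\in F$, choose $x_1>x_m$ such that the solution with fluid has $hE>0$ at $x_1$ and $|h|<\varepsilon/2$ on $[x_m,x_1]$. Let $\nu$ be its number of zeros in $[0,x_1]$.

By (7), once $hE$ is positive it stays positive while $|h|\le\varepsilon/2$. So $\nu$ does not depend on the choice of $x_1$. For the same reason, at most one zero at or beyond $x_m$ is counted, with or without the fluid. Hence $|\nu-n|\le1$.

We claim that the complement of $Z$ is open and that $\nu$ is locally constant on it. Outside $F$ this follows from Lemmas 1 and 6. Near a point of the second kind, all parameters have a matching point. Their solutions with fluid have $hE>0$ at $x_1$ and the same number of simple zeros before $x_1$. If such a neighbor lies outside $F$, then $hE>0$ already at $x_m$. Both counts then equal the number of zeros before $x_m$. This proves the claim.

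By Lemma 5 there are $h^-<h^+$ in $J$ with $n(h^+)>n(h^-)+2$. We work in the box $Q=[h^-,h^+]\times D$. The integer $\nu$ cannot be constant on $Q$, so $Z\cap Q$ is nonempty and compact. Let $f$ be the distance to $Z\cap Q$, taken with a minus sign where $\nu\le n(h^-)+1$. Then $f$ is continuous and vanishes exactly on $Z\cap Q$. It is nonpositive on the face $h_0=h^-$ and nonnegative on the face $h_0=h^+$.

On $Z\cap Q$ the radius $R$ is continuous, because $a>0$ at the outer surface. The mass $M$ is continuous because $m\to M$ uniformly. By Lemma 8, $e=\Phi(M,R)-\zeta$ is uniformly small. Extend $e$ continuously to $Q$, with the same bound on each component.

For short $J$, each component of the map $(f,\ \zeta+e-\zeta_0)$ is nonpositive on one face of $Q$ and nonnegative on the opposite face, with one pair of faces for each component. By the Poincaré–Miranda theorem [20], such a map has a zero. This zero is a star with $\Phi(M,R)=\zeta_0$.

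In setting (I) the star has $2M/R=u$ and $R\ge\mathcal R/\mu$. Since $\mathcal R\to\infty$ as $J$ shrinks, Theorem 1 follows. In setting (II) it has the prescribed mass and radius, and $\mu=\mathcal R/R_i\to\infty$. Together with Lemma 7, this proves Theorem 2. ∎

## IV. Discussion and final remarks

The form of the vector potential decides whether the Einstein dark energy model has a maximum mass. For the potentials studied in [5], regular asymptotically flat stars differ from those of general relativity only through $\beta_1$ and $\beta_2$. The largest masses reported there, $2.81M_\odot$ and $2.92M_\odot$, use $\lambda\neq0$ and so do not have asymptotically flat exteriors.

With the quartic term (8), equilibrium imposes no upper limit on the mass, even for $\beta_1=\beta_2=0$ and an arbitrarily soft admissible equation of state. The range $0<2M/R<1$ in Theorem 1 is the whole range below the black hole value. Theorem 2 shows that almost every mass in the GW190814 range occurs with almost every radius above $2M$, for a suitable vector mass. It also replaces the naked singularity inside the shells of [9] by a regular core, without changing $M$ or $R$.

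These objects differ from ordinary neutron stars. Their baryons lie outside a core of mass $-R_i(y^2-1)/2$, and the Proposition shows that a violation of the null energy condition is unavoidable for any star with $h\not\equiv0$. The field in the core also crosses $|h|=\varepsilon$, where $V_{\Lambda^2}=0$. At such amplitudes, self-interacting vector fields are known to develop ghost instabilities and to lose hyperbolicity [21–23]. We have not analyzed perturbations, and we do not expect the cores to be stable within this action. Any finite mass limit for the potential (8) must therefore come from an additional requirement, such as stability or the presence of matter at the center. It cannot follow from regularity and the equilibrium equations alone.
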